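\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\intercal}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\AIPW}{\mathrm{AIPW}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{An Optimal, Doubly Robust, Nonparametric Estimator of Treatment Effects in Multilevel Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multilevel study, the outcomes of a unit's peers can be used to reduce the variance of a doubly robust estimator of the average treatment effect. Park and Kang (2021) proposed such an estimator for bounded clusters, proved a gain when treatments are independent, and conjectured efficiency when the outcome covariance is exchangeable. We find the smallest attainable variance under general within-cluster dependence and give an estimator that attains it. The answer depends on what can be estimated well. Under the product rate condition of Park and Kang, our estimator attains an explicit variance $V_\pi$, which is never larger than theirs and can be smaller by any factor. Under a product rate condition on certain unit-level regressions, it attains the semiparametric efficiency bound $V_\eff\le V_\pi$. Neither result needs a covariance model, a Donsker condition, independent treatments, or bounded cluster sizes. A local minimax theorem shows that, with continuous covariates, no estimator can improve on $V_\pi$ from the first condition alone. Finally, we settle the conjecture: for exchangeable outcomes in clusters of size at least three, the estimator of Park and Kang can be efficient if and only if units are treated independently according to their own covariates.
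\end{abstract}

\section{Introduction}\label{sec:intro}

Students share schools, patients share hospitals, and siblings share households. When a treatment is assigned to individuals in such a study, both the treatments and the outcomes tend to be dependent within a cluster. The augmented inverse probability weighted (AIPW) estimator \citep{RRZ1994} remains valid in this setting, but it makes no use of the dependence, and the efficiency theory for independent units \citep{Hahn1998} no longer applies. The goal of this paper is to determine how precisely the average treatment effect can be estimated in a multilevel study, and which nuisance functions must be estimated well to reach that precision.

Our starting point is the work of \citet{PK2021}. They weight each unit by its propensity score given its peers' treatments, and they subtract a multiple of the peers' residuals from its own. Their main theorem shows that the resulting estimator is doubly robust and asymptotically Normal when cluster sizes are bounded and the multiple belongs to a Donsker class. It also shows that the estimator is no worse than AIPW when units are treated independently according to their own covariates. They leave open the efficiency bound, the comparison with AIPW under dependent treatments, and the case of large clusters. They conjecture that their estimator is efficient under exchangeability assumptions on the outcome covariance.

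Later work has addressed related questions. \citet{Zeng2025} prove asymptotic Normality of the AIPW estimator without bounded cluster sizes. \citet{YS2024a} minimize a sandwich variance over a class of weights in the partially linear model with groups of growing size. \citet{SIP2025} construct weighting estimators under low-rank restrictions on the potential outcomes of a cluster. Closest in spirit is the work of \citet{YS2024b} on partially parametric regression. They argue that only influence functions whose nuisance components can be estimated well should be used, and they attain the best variance in that class. In a different line of work, \citet{BKW2023} and \citet{JS2024} find minimax rates when the nuisance estimators are black boxes with known error bounds.

We present an estimator and matching lower bounds. Theorem~\ref{thm:main} shows that the estimator is doubly robust and asymptotically Normal, with conditions in which the cluster size does not appear. Its variance is $V_\pi$ under the rate conditions of \citet{PK2021}, and is the semiparametric efficiency bound $V_\eff$ under rate conditions on regressions with unit-level inputs. One would like to reach $V_\eff$ under the first set of conditions. Theorem~\ref{thm:minimax} shows that this is impossible in general: it identifies the exact local minimax risk over all estimators, which switches from that of $V_\eff$ to that of $V_\pi$ at a product rate of $N^{-1/2}$. Theorem~\ref{thm:conj} settles the conjecture, and Theorem~\ref{thm:large} gives the optimal variance in a latent variable model whose cluster size diverges at any rate.

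Several ingredients are known. The projection that defines $V_\eff$ is an instance of the efficiency theory for conditional moment models \citep{Chamberlain1992,AC2012}; see \citet{CZH2014} for clustered data. We use balancing weights as in \citet{CNS2022}, cross-fitting as in \citet{DML2018}, and direct minimization of the variance as in \citet{RvdL2008} and \citet{PK2021}. The lower bound uses random signs on small cells, in the manner of \citet{RR1997} and \citet{RTLV2009}. Here the mixture converges to a parametric submodel of a larger model, which yields a constant in addition to a rate.

\section{Setup}\label{sec:setup}

\subsection{Review: Notation}

We observe $N$ clusters $O_1,\ldots,O_N$ and drop the cluster index when possible. A cluster $O=(Y,A,X)$ has $n$ units. Unit $j$ has an outcome $Y_j$, a treatment $A_j\in\{0,1\}$, and covariates $X_j=(W_j,C)\in\R^d$, where $C$ is shared by the cluster and includes $n$. Write $Z=(A,X)$ and $Z_j=(A_j,X_j)$, and let $A_{-j}$ be the treatments of the units other than $j$. Given $O$, let $J$ be uniform on $\{1,\ldots,n\}$.

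For $u,v\in\R^n$, put $\ip uv=n^{-1}u\T v$ and $|u|^2=\ip uu$. For a random vector $u$ of length $n$, put $\|u\|^2=\E|u|^2=\E u_J^2$. For a scalar, $\|\cdot\|$ is the $L_2$ norm. Estimated functions are held fixed inside these norms. A function $f(a,x)$ is identified with the vector $(f(Z_j))_{j\le n}$. The constants $c>0$ and $\Lambda<\infty$ do not depend on $N$ or $n$, and $\lesssim$ denotes an inequality up to a factor depending only on them.

\subsection{Review: Causal Estimands and Causal Identification}

Let $Y_j^{(a)}$ be the potential outcomes, and let $w=w(C)$ be a known weight with $|w|\le\Lambda$ that is not almost surely zero. The estimand is $\tau^*=\E[w\{Y_J^{(1)}-Y_J^{(0)}\}]$. The conditional and individual-level propensity scores are
\[
\pi_j^*=P(A_j=1\mid A_{-j},X),\qquad e^*(x)=P(A_J=1\mid X_J=x).
\]
Assumptions (A1)--(A3) and (M1)--(M2) below are in force throughout.
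\begin{itemize}
\item[(A1)] (\textit{Consistency}) $Y_j=Y_j^{(A_j)}$.
\item[(A2)] (\textit{Mean Ignorability}) $\E\{Y_j^{(a)}\mid Z\}=g^*(a,X_j)$ for some function $g^*$.
\item[(A3)] (\textit{Overlap}) $c\le\pi_j^*\le1-c$. It follows that $c\le e^*\le 1-c$.
\end{itemize}
Put $\epsilon=Y-g^*$, so that $\E(\epsilon\mid Z)=0$, and let $\Sigma=\E(\epsilon\epsilon\T\mid Z)$. Then $\tau^*=\E m^*$, where
\[
m(f)=\frac wn\sum_{j=1}^n\{f(1,X_j)-f(0,X_j)\},\qquad m^*=m(g^*).
\]
\begin{itemize}
\item[(M1)] (\textit{Sampling}) The clusters are independent and identically distributed (i.i.d.).
\item[(M2)] (\textit{Bounded Moments}) $\E(\epsilon_j^4\mid Z)\le\Lambda$ and $\E (m^*)^4\le\Lambda$.
\end{itemize}
The next assumption is used only where stated.
\begin{itemize}
\item[(M3)] (\textit{Nondegenerate Outcomes}) The eigenvalues of $\Sigma$ are at least $c$.
\end{itemize}

We make three remarks on the relation to \citet{PK2021}. First, they bound the probability of every treatment vector away from zero. This implies (A3) and also forces $n$ to be bounded, which (A3) does not. Second, they leave the moments of $m^*$ implicit. Third, they state their mean model conditionally on $Z_j$ only, but their proofs use $\E(\epsilon\mid Z)=0$, and this cannot be avoided. For example, let $n=2$ and $w=1$, let the treatments be independent fair coins, and let both potential outcomes of each unit be $2A'-1$ plus independent centered noise, where $A'$ is the other unit's treatment. Then $\E(Y_j\mid Z_j)=0$ and $\tau^*=0$, while their estimator with constant coefficient $\beta$ has mean $-2\beta$. We therefore work with (A2), the model that their argument uses.

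\subsection{Review: Existing Estimators in Multilevel Studies}

For a vector of probabilities $p$, let $I(p)$ have entries $I_j(p)=A_j/p_j-(1-A_j)/(1-p_j)$. The AIPW estimator and the estimator of \citet{PK2021} both average a score of the form
\begin{equation}\label{eq:score}
m(g)+\ip{\gamma}{Y-g}
\end{equation}
over clusters. Their weights $\gamma=\gamma(Z)$ are, respectively,
\[
\gamma^{\AIPW}=wI(e^*),\qquad \gamma^{\PK}=w\{\Id-\beta(C)(\one\one\T-\Id)\}I(\pi^*),
\]
where $\Id$ is the identity matrix and $(n-1)\beta(C)$ is bounded. At $g=g^*$, the variance of \eqref{eq:score} is
\[
V(\gamma)=\Var(m^*)+\E\ip\gamma\epsilon^2 .
\]
We write $V_\AIPW=V(\gamma^\AIPW)$ and $V_\PK(\beta)=V(\gamma^\PK)$. The asymptotic variance in Theorem 3.2 of \citet{PK2021} is the minimum of $V_\PK(\beta)$ over their class of functions $\beta$.

\section{Our Approach: An Optimal, Doubly Robust Estimator in Multilevel Studies}\label{sec:result}

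\subsection{Key Ideas: Balancing Weights and Two Variance Bounds}

Let $\mathbb L$ be the Hilbert space of $\R^n$-valued functions of $Z$ with the norm $\|\cdot\|$. Consider the closed subspaces
\[
\F_\eff=\{f\in\mathbb L: f_j=f(A_j,X_j)\}\ \subset\ \F_\pi=\{f\in\mathbb L: f_j=f_j(A_j,X)\}.
\]
The error of an outcome regression lies in the first space. In the second, entry $j$ may also depend on the covariates of the peers, but not on their treatments. Extend $m$ to $\F_\pi$ by $m(f)=(w/n)\sum_j\{f_j(1,X)-f_j(0,X)\}$. For $s\in\{\eff,\pi\}$, define the balancing weights and their smallest variance by
\[
\Gamma_s=\{\gamma\in\mathbb L:\E\ip\gamma f=\E m(f)\text{ for all }f\in\F_s\},\qquad V_s=\inf_{\gamma\in\Gamma_s}V(\gamma).
\]
If $\gamma\in\Gamma_\eff$, the score \eqref{eq:score} has mean $\tau^*$ even when $g$ is wrong. The set $\Gamma_\pi\subset\Gamma_\eff$ consists of the weights that balance conditionally on $X$, so that the law of the covariates plays no role.

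\begin{lemma}\label{lem:bounds}
The following properties hold.
\begin{itemize}
\item[(1)] (\textit{Comparison}) We have $\Gamma_s=wI(\pi^*)+\F_s^\perp$, $\gamma^\PK\in\Gamma_\pi$, and $\gamma^\AIPW\in\Gamma_\eff$. Hence $V_\eff\le V_\pi\le V_\PK(\beta)$ and $V_\eff\le V_\AIPW$. If $P(A_j=1\mid X)=e^*(X_j)$ for all $j$, then also $V_\pi\le V_\AIPW$.
\item[(2)] (\textit{Duality}) Under (M3),
\begin{equation}\label{eq:dual}
V_s=\Var(m^*)+\sup_f\big\{2\E m(f)-\E(f\T\Sigma^{-1}f)\big\},
\end{equation}
where $f$ ranges over the bounded elements of $\F_s$ that vanish for all large $n$. If $n$ is bounded, a weight $\gamma\in\Gamma_s$ has $V(\gamma)=V_s$ if and only if $\Sigma\gamma\in\F_s$.
\item[(3)] (\textit{Closed Form}) Let $D=[\mathrm{diag}(A),\mathrm{diag}(\one-A)]\in\R^{n\times2n}$ and $u=(\one\T,-\one\T)\T$. Under (M3),
\[
V_\pi=\Var(m^*)+\E\Big[\frac{w^2}{n^2}\,u\T\big\{\E(D\T\Sigma^{-1}D\mid X)\big\}^{-1}u\Big].
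\]
\end{itemize}
\end{lemma}

The two bounds can differ even in a randomized experiment. Take fair coins, $w=1$, fixed $n$, and $\Sigma=\mathrm{diag}\{\sigma_j^2(X)\}$. By part 2, the optimal weights are $I_j(1/2)$ in $\Gamma_\pi$ and $I_j(1/2)\sigma_j^{-2}/h(X_j)$ in $\Gamma_\eff$, where $h(x)=\E(\sigma_J^{-2}\mid X_J=x)$. Therefore
\begin{equation}\label{eq:gap}
V_\pi=\Var(m^*)+\frac4n\E\sigma_J^2,\qquad V_\eff=\Var(m^*)+\frac4n\E\frac1{h(X_J)} .
\end{equation}
By Jensen's inequality, $V_\eff<V_\pi$ unless $\sigma_J^2$ is a function of $X_J$.

\subsection{Nonparametric Estimation of the Weights}

We do not estimate $\Sigma$. Instead, we start from a base weight $\gamma_0\in\Gamma_\eff$ and add a combination of directions $\gamma_1,\gamma_2,\ldots\in\F_\eff^\perp$, where $|\gamma_k|\le\Lambda$ for all $k\ge0$. We call such a collection a dictionary. Two types are of main interest.
\begin{itemize}
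\item[(D.$\pi$)] (\textit{Peer Residuals}) Let $\gamma_0=wI(\pi^*)$ and $\gamma_k=b_k\T I(\pi^*)$. Each $b_k(Z)$ is a known $n\times n$ matrix with zero diagonal and operator norm at most one, whose $j$th row does not depend on $A_j$.
\item[(D.eff)] (\textit{Centered Features}) Let $\gamma_0=wI(e^*)$ and $\gamma_k=v_k-\mu_k^*$. Each $v_k(Z)$ is a known vector with entries in $[-1,1]$, and $\mu_k^*(a,x)=\E\{v_{k,J}\mid Z_J=(a,x)\}$.
\end{itemize}
The first type replaces the scalar $\beta(C)$ by a coefficient for each pair of units, which may depend on $(A_{-j},X)$. Its only unknown is $\pi^*$. The second type does not involve $\pi^*$. Its unknowns are regressions on the variables of a single unit, so their dimension does not grow with $n$.

Call a countable family of functions into $[-1,1]$ determining if no nonzero finite signed measure integrates all of them to zero. Sines and cosines with rational frequencies are an example. A dictionary of type (D.$\pi$) is \textit{complete} if, for every size $n_0$ and all $j\ne l$, it contains the matrices whose only nonzero entry is $1\{n=n_0\}h(A_{-j},X)$ in position $(j,l)$, with $h$ ranging over a determining family. A dictionary of type (D.eff) is complete if, for all $n_0$ and $j$, it likewise contains the vectors whose only nonzero entry is $1\{n=n_0\}h(Z)$ in position $j$. Completeness is a choice of the investigator and places no restriction on the data.

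\begin{lemma}\label{lem:complete}
The directions of a dictionary of type (D.$s$) lie in $\F_s^\perp$. If the dictionary is complete, their linear span is dense in $\F_s^\perp$.
\end{lemma}

Fix $K\ge1$ and $B\ge1$, and let $\gamma_\theta=\gamma_0+\sum_{k=1}^K\theta_k\gamma_k$ for $\|\theta\|_1\le B$. Split the clusters into folds $\II_1,\II_2,\II_3$ whose sizes differ by at most one, with indices taken modulo three. For each $r$, carry out the following steps.
\begin{enumerate}
\item On $\II_{r+1}$, compute estimates $\wh g$ and $\wh\gamma_0,\ldots,\wh\gamma_K$ by any method.
\item On $\II_{r+2}$, solve the constrained least squares problem
\[
\wh\theta\in\mathop{\mathrm{arg\,min}}_{\|\theta\|_1\le B}\ \sum_{i\in\II_{r+2}}\ip{\wh\gamma_\theta(Z_i)}{Y_i-\wh g(Z_i)}^2 .
\]
\item For $i\in\II_r$, let $\wh\phi_i$ be the score \eqref{eq:score} of cluster $i$ at $(\wh g,\wh\gamma_{\wh\theta})$.
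\end{enumerate}
The estimator and its variance estimator are
\[
\wt\tau=\frac1N\sum_{i=1}^N\wh\phi_i,\qquad \wh V=\frac1N\sum_{i=1}^N(\wh\phi_i-\wt\tau)^2 .
\]

\subsection{Statistical Properties}

We assume the following about the estimates from each fold.
\begin{itemize}
\item[(EN1)] (\textit{Bounded Estimates}) $|\wh g(a,x)-g^*(a,x)|\le\Lambda$ for all $(a,x)$, and $|\wh\gamma_k|\le\Lambda$ for $0\le k\le K$.
\item[(EN2)] (\textit{Error Rates}) $\|\wh g-g^*\|=O_P(r_g)$ and $\max_{0\le k\le K}\|\wh\gamma_k-\gamma_k\|=O_P(r_\gamma)$. The sequences $r_g$ and $r_\gamma$ need not tend to zero.
\end{itemize}
The map $p\mapsto I(p)$ is Lipschitz on $[c,1-c]^n$. Thus for type (D.$\pi$), plugging in an estimate $\wh\pi$ with entries in $[c,1-c]$ gives $r_\gamma=r_\pi$, the rate of $\|\wh\pi-\pi^*\|$, for every $K$. For type (D.eff), with similarly truncated estimates, $r_\gamma$ is the rate of $\|\wh e-e^*\|+\max_{k\le K}\|\wh\mu_k-\mu_k^*\|$.

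\begin{theorem}\label{thm:main}
Suppose (EN1) and (EN2) hold. The law of a cluster, the dictionary, $K$, and $B$ may depend on $N$. Let $V_N=\min_{\|\theta\|_1\le B}V(\gamma_\theta)$.
\begin{itemize}
\item[(1)] (\textit{Double Robustness}) We have $\wt\tau-\tau^*=O_P\{B(N^{-1/2}+r_gr_\gamma)\}$.
\item[(2)] (\textit{Asymptotic Normality}) Suppose $V_N>0$ and
\begin{equation}\label{eq:rates}
B(r_g+r_\gamma)=o\big(\sqrt{V_N}\big),\qquad Br_gr_\gamma=o\big(\sqrt{V_N/N}\big),\qquad B^2\sqrt{\log(2K)/N}=o(V_N).
\end{equation}
Then $\sqrt{N/V_N}\,(\wt\tau-\tau^*)$ converges weakly to $N(0,1)$, and $\wh V/V_N\to1$ in probability.
\item[(3)] (\textit{Attainment of the Bounds}) Fix the law of a cluster and a complete dictionary of type (D.$s$), where $V_s>0$. Suppose $K\to\infty$, $\log K=o(N)$, and
\[
r_g\to0,\qquad r_\gamma\to0,\qquad \sqrt N\,r_gr_\gamma\to0 .
\]
If $B\to\infty$ slowly enough that \eqref{eq:rates} holds with $V_N$ replaced by $1$, which is always possible, then $\sqrt N(\wt\tau-\tau^*)$ converges weakly to $N(0,V_s)$ and $\wh V\to V_s$ in probability.
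\end{itemize}
\end{theorem}

For $s=\pi$, the conditions on the nuisance estimates in part 3 are (EN1) and (EN2.Both) of \citet{PK2021}. Their Donsker condition, their rate condition on $\wh\beta$, and their bound on $n$ are not needed, and the limiting variance is at most $V_\PK(\beta)$ for every $\beta$. For $s=\eff$, the estimator is semiparametrically efficient with no smoothness or structure imposed on $\Sigma$. If the rate conditions hold with a logarithmic margin and $K$ grows polynomially, one may take $B=\log\log N$.

A small dictionary is already useful. Take $\gamma_0=wI(\pi^*)$ and the two directions $\gamma^\PK-\gamma_0$ and $\gamma^\AIPW-\gamma_0$. Then $V_N\le\min\{V_\PK(\beta),V_\AIPW\}$ for every treatment mechanism, and only $g^*$, $\pi^*$, and $e^*$ have to be estimated.

Part 2 allows the cluster size to grow at any rate when $V_N$ stays bounded away from zero. It also allows $V_N\to0$, in which case \eqref{eq:rates} requires $NV_N^2\to\infty$. This requirement cannot be dropped. Take fair coins, $w=1$, $\gamma_0=I(1/2)$, $\wh g=g^*=0$, and $Y_j=(2A_j-1)\eta$. Here $\eta$ is independent of $Z$, equals $\pm v^{-1/2}$ with probability $v^2/2$ each, and is zero otherwise, where $v\le1/2$. Assumption (M2) holds and $V_N=4v$. If $Nv^2$ is bounded, then $\wt\tau=\tau^*$ with probability bounded away from zero, so there is no Normal limit.

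\subsection{Optimality Among All Estimators}

We now show that both variances are optimal and that the choice between them is forced. Fix a law $P_0$ with regression $g_0$. Let $a_N,b_N\to0$ satisfy $\sqrt Na_N\to\infty$ and $\sqrt Nb_N\to\infty$. Let $\PN$ be the set of laws $P$ that have $\E_P(Y_j\mid Z)=g_P(Z_j)$ for some function $g_P$, have the same law of $A$ given $X$ as $P_0$, and satisfy
\[
\|g_P-g_0\|_\infty\le a_N,\qquad \Big\|\frac{dP_X}{dP_{0,X}}-1\Big\|_\infty\le b_N,\qquad \Big\|\frac{dP}{dP_0}-1\Big\|_\infty\le\sqrt{a_N+b_N}.
\]
In words, the treatment mechanism is known, the regression is known to within $a_N$, and the covariate law is known to within $b_N$. The last condition keeps the problem local. Let $\ell\ge0$ be a bounded Lipschitz loss that is a nondecreasing function of $|x|$, let $G\sim N(0,1)$, and put $\tau(P)=\E_Pm(g_P)$. Define
\[
R_N=\inf_T\sup_{P\in\PN}\E_P\,\ell\big[\sqrt N\{T-\tau(P)\}\big],
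\]
where the infimum is over all estimators, including those that depend on $P_0$.
\begin{itemize}
\item[(M4)] (\textit{Continuous Covariates}) With probability one, all units in two independent clusters have distinct covariate vectors.
\end{itemize}
Assumption (M4) holds if some unit-level covariate has a joint density within each cluster.

\begin{theorem}\label{thm:minimax}
Suppose $P_0$ satisfies (M3), and evaluate $V_\eff$ and $V_\pi$ at $P_0$.
\begin{itemize}
\item[(1)] (\textit{Accurate Covariate Law}) If $\sqrt Na_Nb_N\to0$, then $R_N\to\E\ell(V_\eff^{1/2}G)$.
\item[(2)] (\textit{Inaccurate Covariate Law}) If $\sqrt Na_Nb_N\to\infty$ and $P_0$ satisfies (M4), then $R_N\to\E\ell(V_\pi^{1/2}G)$.
\end{itemize}
The limits are attained by $\wt\tau$ with a complete dictionary of type (D.eff) and (D.$\pi$), respectively, using the nuisance functions of $P_0$ as estimates.
\end{theorem}

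For any $a_N$ as above, there is a sequence $b_N\to0$ that satisfies the condition in part 2. On the resulting $\PN$, the rate conditions of \citet{PK2021} hold with $r_g=a_N$ and $r_\pi=0$. Hence no procedure that relies only on those conditions can improve on $V_\pi$, and Theorem~\ref{thm:main} gives the best conclusion that they support. By \eqref{eq:gap}, they do not suffice for semiparametric efficiency, even in a randomized experiment.

\section{Applications: Exchangeable Outcomes and Large Clusters}

\subsection{The Conjecture of Park and Kang}

Consider the fully exchangeable covariance
\begin{equation}\label{eq:exch}
\Sigma=\sigma^2(C)\big[\{1-\rho(C)\}\Id+\rho(C)\one\one\T\big],
\end{equation}
which includes the random intercept model, and let $\beta^\circ=\rho/\{1+(n-2)\rho\}$.

\begin{theorem}\label{thm:conj}
Suppose (M3) and \eqref{eq:exch} hold, $n$ is bounded and at least three, and $w\ne0$ almost surely. Let $\beta(C)$ be bounded.
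\begin{itemize}
\item[(1)] (\textit{Attainment of $V_\pi$}) $V_\PK(\beta)=V_\pi$ if and only if $\beta=\beta^\circ$ and $A_1,\ldots,A_n$ are independent given $X$.
\item[(2)] (\textit{Attainment of $V_\eff$}) $V_\PK(\beta)=V_\eff$ if and only if $\beta=\beta^\circ$, the treatments are independent given $X$, and $P(A_j=1\mid X)=e^*(X_j)$ for all $j$.
\item[(3)] (\textit{Unbounded Loss}) The ratio $\inf_\beta V_\PK(\beta)/V_\pi$ can be arbitrarily large, even when $n=3$ and $\Sigma=\Id$.
\end{itemize}
\end{theorem}

The conjecture is thus true under the independent assignment in part 2 and false under every other treatment mechanism. Whenever the treatments are conditionally dependent, as with a random effect in the propensity score, $\wt\tau$ is a strict improvement under the same rate conditions.

\subsection{Latent Variable Models with Large Clusters}

Let $C=(C_0,n)$, where $n=n_N\to\infty$ is deterministic, and let $U$ and $U'$ be latent variables that are independent given $C_0$. Given $(C_0,U,U')$, the units are i.i.d.\ and are generated as follows. The law of $W_j$ depends on $C_0$. The treatment $A_j$ has probability $e_{U'}(X_j)\in[c,1-c]$. The outcome satisfies $|Y_j|\le\Lambda$ and has a law depending on $(Z_j,U)$, with mean $\nu(Z_j,U)$. None of these laws, nor $w$, depends on $n$ or $N$. This is a version of the latent variable model in Section 3.2 of \citet{PK2021}. Let
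\[
\Delta=w\,\E\{\nu(1,X_1,U)-\nu(0,X_1,U)\mid C_0,U\}
\]
be the weighted cluster-specific effect, and suppose $V_\infty=\Var(\Delta)>0$.

\begin{theorem}\label{thm:large}
In this model, the following properties hold whatever the growth rate of $n_N$.
\begin{itemize}
\item[(1)] (\textit{Limiting Variance}) For every dictionary with $\gamma_0=wI(\pi^*)$, we have $V_N\to V_\infty$. Hence, under (EN1), (EN2), and \eqref{eq:rates}, $\sqrt N(\wt\tau-\tau^*)$ converges weakly to $N(0,V_\infty)$.
\item[(2)] (\textit{Optimality}) Let $P_{N,t}$ be obtained by multiplying the density of $(C_0,U)$ by $1+t(\Delta-\tau^*)$. For every sequence of estimators $T_N$,
\[
\sup_{H}\liminf_{N\to\infty}\sup_{|t|\le H/\sqrt N}\E_{P_{N,t}}\ell\big[\sqrt N\{T_N-\tau(P_{N,t})\}\big]\ge\E\ell(V_\infty^{1/2}G).
\]
\end{itemize}
\end{theorem}

In words, the estimator does as well as if the effect $\Delta$ of each sampled cluster were observed directly. The two bounds merge in this limit, and the base weight $wI(\pi^*)$ already attains them.

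\section{Conclusion}

This paper identifies the best variance for estimating the average treatment effect in a multilevel study. It is $V_\pi$ when only the outcome regression and the conditional propensity score are estimated well, and it is $V_\eff$ when the covariate law is also known accurately enough. One cross-fitted least squares procedure attains either bound, depending on its dictionary.

We close with some limitations. First, the results are asymptotic. We give no rate for the convergence of $V_N$ to $V_s$ and no numerical study, and in practice the dictionary should begin with a few plausible directions. Second, Theorem~\ref{thm:minimax} concerns procedures that rely on error rates alone, so extra structure such as smoothness of $g^*$ may bring $V_\eff$ within reach by other means. It also leaves out the boundary case where $\sqrt Na_Nb_N$ has a finite positive limit. Third, when the cluster size grows with $N$ outside the model of Theorem~\ref{thm:large}, we prove optimality only within the chosen dictionary.

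\appendix

\section{Lemma}

We use two standard results. The first follows from symmetrization and the maximal inequality for sub-Gaussian variables. The second is Theorem 8.11 of \citet{vdV1998}.

\begin{lemma}\label{lem:max}
Let $\mathbb P_N$ be the empirical measure of $N$ i.i.d.\ observations from $P$. If $|h_l|\le F$ for $l=1,\ldots,p$, then $\E\max_l|(\mathbb P_N-P)h_l|\le2\{2\log(2p)\,PF^2/N\}^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:lam}
Let $\{Q_t\}$ be differentiable in quadratic mean at $t=0$ with information $i_0>0$, and let $\psi$ be differentiable at $0$ with derivative $\dot\psi$. For any estimators $T_N$ based on $N$ i.i.d.\ observations,
\[
\sup_H\liminf_{N\to\infty}\sup_{|t|\le H/\sqrt N}\E_{Q_t}\ell\big[\sqrt N\{T_N-\psi(t)\}\big]\ge\E\ell(\dot\psi\, i_0^{-1/2}G).
\]
\end{lemma}

We apply Lemma~\ref{lem:lam} to families whose density with respect to $Q_0$ is a polynomial in $t$ with bounded coefficients. Such a family is differentiable in quadratic mean, and its score is the coefficient of $t$.

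\section{Proof of Lemmas and Theorems in the Main Paper}

Two facts are used repeatedly. For any integrable $F(Z)$,
\begin{equation}\label{eq:id}
\E\{I_j(\pi^*)F\mid A_{-j},X\}=F|_{A_j=1}-F|_{A_j=0}.
\end{equation}
Also, by the Cauchy--Schwarz inequality and (M2),
\begin{equation}\label{eq:cont}
\E\ip\gamma\epsilon^2\le\E\{|\gamma|^2\,\E(|\epsilon|^2\mid Z)\}\lesssim\|\gamma\|^2\qquad(\gamma\in\mathbb L).
\end{equation}
By (A3), flipping one treatment preserves positive probability. Hence all $2^n$ treatment vectors have positive probability given $X$.

\subsection{Proof of Lemma \ref{lem:bounds}}

\subsubsection*{Proof of (1) Comparison}
By \eqref{eq:id}, $wI(\pi^*)\in\Gamma_\pi$, and so $\Gamma_s=wI(\pi^*)+\F_s^\perp$. Let $b(Z)$ have zero diagonal, bounded operator norm, and $j$th row free of $A_j$. For $f\in\F_\pi$, the sum $\sum_{l\ne j}b_{jl}f_l$ does not depend on $A_j$. Thus \eqref{eq:id} gives
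\begin{equation}\label{eq:peer}
\E\ip{b\T I(\pi^*)}{f}=\E\Big\{\frac1n\sum_jI_j(\pi^*)\sum_{l\ne j}b_{jl}f_l\Big\}=0 .
\end{equation}
Taking $b=-w\beta(\one\one\T-\Id)$ shows that $\gamma^\PK\in\Gamma_\pi$. Next, $\E\{I_J(e^*)f(Z_J)\mid X_J\}=f(1,X_J)-f(0,X_J)$, so $\gamma^\AIPW\in\Gamma_\eff$. If $P(A_j=1\mid X)=e^*(X_j)$, the same calculation given $X$ shows that $\gamma^\AIPW\in\Gamma_\pi$.

\subsubsection*{Proof of (2) Duality and (3) Closed Form}
Since $n$ is part of every $X_j$, the space $\F_s$ is the orthogonal sum of its restrictions to the strata $\{n=n_0\}$. On one stratum, the eigenvalues of $\Sigma$ are bounded above and away from zero. Hence $\E\ip\gamma\epsilon^2=\E(\gamma\T\Sigma\gamma/n^2)$ has a unique minimizer over the closed affine set $\Gamma_s$. The first-order condition is $\Sigma\gamma\perp\F_s^\perp$, that is, $\Sigma\gamma\in\F_s$. For $\gamma\in\Gamma_s$ and $f\in\F_s$, completing the square gives
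\[
2\E m(f)-\E(f\T\Sigma^{-1}f)=\E(2\gamma\T f/n-f\T\Sigma^{-1}f)\le\E(\gamma\T\Sigma\gamma/n^2),
\]
with equality if $f=\Sigma\gamma/n$. Bounded functions are dense in $\F_s$ on the stratum, so the supremum in \eqref{eq:dual}, restricted to the stratum, equals the minimum there.

The full supremum is therefore the sum of the stratum minima. The infimum over $\Gamma_s$ is the same sum: use the minimizers on $\{n\le M\}$ and $wI(\pi^*)$ elsewhere, and let $M\to\infty$. This proves part 2.

For part 3, write $f\in\F_\pi$ as $D\vartheta(X)$. Given $X$, the objective in \eqref{eq:dual} is $2(w/n)u\T\vartheta-\vartheta\T\E(D\T\Sigma^{-1}D\mid X)\vartheta$. By (A3), this matrix is uniformly positive definite on each stratum. Maximizing over $\vartheta$ for each $X$ gives the formula. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:complete}}

For type (D.$\pi$), orthogonality is \eqref{eq:peer}. Suppose $f\in\mathbb L$ is orthogonal to all directions of a complete dictionary. By \eqref{eq:id}, for all $n_0$, all $j\ne l$, and all $h$ in a determining family,
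\[
\E\big[1\{n=n_0\}\,h(A_{-j},X)\,(f_l|_{A_j=1}-f_l|_{A_j=0})\big]=0 .
\]
Thus $f_l$ does not depend on $A_j$ for any $j\ne l$, and $f\in\F_\pi$. The closed span of the directions is therefore $\F_\pi^\perp$.

For type (D.eff), the projection onto $\F_\eff$ is $(\Pi v)(a,x)=\E\{v_J\mid Z_J=(a,x)\}$. Hence $\gamma_k=v_k-\Pi v_k\in\F_\eff^\perp$. If $f$ is orthogonal to every $\gamma_k$, then $f-\Pi f$ is orthogonal to every $v_k$. Completeness gives $f=\Pi f$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

Fix $r$ and condition on $\II_{r+1}$. Put
\[
\delta=g^*-\wh g,\qquad \rho_g=\|\delta\|,\qquad \rho_\gamma=\max_{0\le k\le K}\|\wh\gamma_k-\gamma_k\|,
\]
\[
S_\theta=\ip{\gamma_\theta}{\epsilon},\qquad \wh S_\theta=\ip{\wh\gamma_\theta}{\epsilon+\delta},\qquad \wh\phi_\theta=m(\wh g)+\wh S_\theta .
\]
The following three bounds hold uniformly over $\|\theta\|_1\le B$. First, $\delta\in\F_\eff$ and $\gamma_\theta\in\Gamma_\eff$, so
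\begin{equation}\label{eq:bias}
|\E\wh\phi_\theta-\tau^*|=|\E\ip{\wh\gamma_\theta}{\delta}-\E m(\delta)|=|\E\ip{\wh\gamma_\theta-\gamma_\theta}{\delta}|\le2B\rho_g\rho_\gamma .
\end{equation}
Second, $\wh S_\theta-S_\theta=\ip{\wh\gamma_\theta-\gamma_\theta}{\epsilon}+\ip{\wh\gamma_\theta}{\delta}$, and (A3) gives $\|m(\delta)\|\lesssim\rho_g$. By \eqref{eq:cont} and (EN1),
\begin{equation}\label{eq:l2}
\|\wh S_\theta-S_\theta\|+\|m(\wh g)-m^*\|\lesssim B(\rho_g+\rho_\gamma).
\end{equation}
Third, by (EN1), Jensen's inequality, and (M2),
\begin{equation}\label{eq:env}
|S_\theta|+|\wh S_\theta|\lesssim B(1+|\epsilon|),\qquad \E|\epsilon|^4\le\E\epsilon_J^4\le\Lambda .
\end{equation}

\subsubsection*{Proof of (1) Double Robustness}
Given the other two folds, the $\wh\phi_i$ with $i\in\II_r$ are i.i.d. Their bias is bounded by \eqref{eq:bias}. Their variance is $O(B^2)$ by \eqref{eq:env}, (EN1), and (M2). Chebyshev's inequality gives the claim.

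\subsubsection*{Proof of (2) Asymptotic Normality}
Let $\theta^*$ minimize $\|S_\theta\|$ over $\|\theta\|_1\le B$, and put $\phi^*=m^*+S_{\theta^*}$. Then $\E\phi^*=\tau^*$ and $\Var(\phi^*)=V_N\ge\|S_{\theta^*}\|^2$.

\medskip\noindent\textbf{[Step 1]: The fitted score is close to $\phi^*$.}
The function $\wh S_\theta^2$ is a quadratic form in $(1,\theta)$. Each of its $(K+1)^2$ coefficients is at most a constant times $(1+|\epsilon|)^2$ in absolute value. Let $\mathbb P$ be the empirical measure of $\II_{r+2}$. By Lemma~\ref{lem:max} and \eqref{eq:rates},
\[
\omega:=\sup_{\|\theta\|_1\le B}|(\mathbb P-P)\wh S_\theta^2|=O_P\big\{B^2\sqrt{\log(2K)/N}\big\}=o_P(V_N).
\]
The definition of $\wh\theta$ gives $\|\wh S_{\wh\theta}\|^2\le\|\wh S_{\theta^*}\|^2+2\omega$. Together with \eqref{eq:l2} and \eqref{eq:rates}, this yields $\|S_{\wh\theta}\|\le\|S_{\theta^*}\|+o_P(V_N^{1/2})$. Now $S_{\theta^*}$ is the element of smallest norm in a convex set containing $S_{\wh\theta}$, so
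\[
\|S_{\wh\theta}-S_{\theta^*}\|^2\le\|S_{\wh\theta}\|^2-\|S_{\theta^*}\|^2=o_P(V_N).
\]
Using \eqref{eq:l2} once more, we obtain
\begin{equation}\label{eq:close}
\|\wh\phi_{\wh\theta}-\phi^*\|=o_P(V_N^{1/2}).
\end{equation}

\noindent\textbf{[Step 2]: Asymptotic linearity.}
Condition on the two folds other than $\II_r$. The average of $\wh\phi_i-\phi^*(O_i)$ over $\II_r$ has mean $o_P\{(V_N/N)^{1/2}\}$ by \eqref{eq:bias} and \eqref{eq:rates}. It has variance $o_P(V_N/N)$ by \eqref{eq:close}. Combining the three folds gives
\[
\wt\tau-\tau^*=\frac1N\sum_{i=1}^N\{\phi^*(O_i)-\tau^*\}+o_P\{(V_N/N)^{1/2}\}.
\]
By \eqref{eq:env} and (M2), $\E(\phi^*-\tau^*)^4\lesssim B^4$. By \eqref{eq:rates}, $B^4/(NV_N^2)\to0$. Lyapunov's central limit theorem now applies.

\medskip\noindent\textbf{[Step 3]: Variance estimation.}
The same fourth moment bound and Chebyshev's inequality give $N^{-1}\sum_i\{\phi^*(O_i)-\tau^*\}^2=V_N\{1+o_P(1)\}$. By \eqref{eq:close} and the conditional Markov inequality, $N^{-1}\sum_i\{\wh\phi_i-\phi^*(O_i)\}^2=o_P(V_N)$. Also $(\wt\tau-\tau^*)^2=o_P(V_N)$. The triangle inequality for the empirical norm gives $\wh V/V_N\to1$ in probability.

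\subsubsection*{Proof of (3) Attainment of the Bounds}
By Lemmas~\ref{lem:bounds} and~\ref{lem:complete}, each $\gamma_\theta$ lies in $\Gamma_s$, so $V_N\ge V_s$. The weights formed by adding a finite combination of directions to $\gamma_0$ are dense in $\Gamma_s$, and $V$ is continuous by \eqref{eq:cont}. Each such weight is eventually feasible because $K,B\to\infty$. Hence $V_N\to V_s>0$, and part 2 applies. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:minimax}}

Take $s=\eff$ in part 1 and $s=\pi$ in part 2. Unmarked quantities refer to $P_0$, and $\tau_0=\tau(P_0)$.

\subsubsection*{Proof of the Upper Bound}
Take any sequence $P_N\in\PN$. Assumptions (A3) and (M2) hold along it with enlarged constants. Use $g_0$ and the weights of $P_0$ as estimates, so that $r_g=a_N$.

For type (D.$\pi$), the weights are the same under $P_N$ and $P_0$, so $r_\gamma=0$. For type (D.eff), the density ratio of $(Z,J)$ is within $b_N$ of one. Conditional expectations of variables in $[-1,1]$ therefore change by at most $2b_N/(1-b_N)$, and $r_\gamma=b_N$. In either case we can let $K,B\to\infty$ slowly enough, in a way depending only on $(a_N,b_N)$, that \eqref{eq:rates} holds with $V_N$ replaced by $1$.

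Uniformly in $\theta$, the true scores under $P_N$ and $P_0$ differ by $O\{B(a_N+r_\gamma)\}=o(1)$ in $L_2(P_0)$. The variance of any fixed function changes by a factor within $\sqrt{a_N+b_N}$ of one. Hence $V_N(P_N)-V_N(P_0)\to0$. We showed above that $V_N(P_0)\to V_s$, and $V_s>0$ by (M3) and $w\not\equiv0$. By part 2 of Theorem~\ref{thm:main}, the risk of $\wt\tau$ under $P_N$ tends to $\E\ell(V_s^{1/2}G)$. Since the sequence was arbitrary, so does its maximal risk over $\PN$.

\subsubsection*{Proof of the Lower Bound}
Fix a bounded $f\in\F_s$ that vanishes on $\{n>M\}$ and a bounded $\zeta(X)$ with mean zero, not both zero.

\medskip\noindent\textbf{[Step 1]: Shifting the conditional mean.}
On $\{n\le M\}$, define
\[
\epsilon^L=\epsilon\,1\{|\epsilon|\le L\},\qquad \Sigma_L=\E(\epsilon^L\epsilon\T\mid Z),\qquad \xi=\Sigma_L^{-1}\{\epsilon^L-\E(\epsilon^L\mid Z)\},
\]
and set $\xi=0$ elsewhere. By (M2), $\Sigma_L\to\Sigma$ uniformly on $\{n\le M\}$ as $L\to\infty$. By (M3), $\xi$ is therefore well defined and bounded for large $L$. On $\{n\le M\}$,
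\[
\E(\xi\mid Z)=0,\qquad \E(\epsilon\xi\T\mid Z)=\Id,\qquad \E(\xi\xi\T\mid Z)\preceq\Sigma_L^{-1}.
\]
Consequently, if $v(Z)$ is small and vanishes on $\{n>M\}$, multiplying a density by $1+v\T\xi$ leaves the law of $Z$ unchanged and adds $v$ to $\E(Y\mid Z)$. Put
\[
S=\zeta+f\T\xi,\qquad i_0=\E S^2=\E\zeta^2+\E(f\T\xi)^2,\qquad \dot\psi=\E(\zeta m^*)+\E m(f).
\]
Steps 2 and 3 show that
\begin{equation}\label{eq:claim}
\liminf_N R_N\ge\E\ell(\dot\psi\,i_0^{-1/2}G).
\end{equation}
This suffices. Indeed,
\[
\dot\psi^2/i_0\ge2\dot\psi-i_0\ge\{2\E(\zeta m^*)-\E\zeta^2\}+\{2\E m(f)-\E(f\T\Sigma_L^{-1}f)\}.
\]
Let $L\to\infty$ and then take the supremum over $\zeta$ and $f$. By \eqref{eq:dual}, the right side approaches $V_s$.

\medskip\noindent\textbf{[Step 2]: The case $s=\eff$.}
Let $dP_t=(1+t\zeta)(1+tf\T\xi)\,dP_0$. This law has the treatment mechanism of $P_0$, covariate density ratio $1+t\zeta$, and regression $g_0+tf$. For each $H$, it belongs to $\PN$ for all $|t|\le H/\sqrt N$ once $N$ is large. Its score is $S$, and $\tau(P_t)=\tau_0+t\dot\psi+O(t^2)$. Lemma~\ref{lem:lam} gives \eqref{eq:claim}.

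\medskip\noindent\textbf{[Step 3]: The case $s=\pi$.}
The laws $dQ_t=(1+tS)\,dP_0$ need not belong to the model, because $f_j$ may depend on the peers' covariates. We show that a sample from $Q_t$ is a limit of mixtures of samples from $\PN$.

Fix $H$, a large $N$, and $|t|\le H/\sqrt N$. Partition $\R^d$ into cubes of side $h$. Attach an independent uniform sign to each pair consisting of a treatment value and a cube. Let $\lambda(a,x)$ be the sign attached to $a$ and the cube containing $x$, multiplied by $1\{n\le M\}$. Since $n$ is a coordinate of $x$, we have $\lambda\in\F_\eff$. Define
\[
q_\lambda(X)=1+t\zeta+\frac t{a_N}\sum_{j=1}^n\sum_{a=0}^1\lambda(a,X_j)f_j(a,X),\qquad p_\lambda=q_\lambda\,(1+a_N\lambda\T\xi),
\]
and let $dP_\lambda=p_\lambda\,dP_0/\E q_\lambda$. By Step 1, $P_\lambda$ has the treatment mechanism of $P_0$, covariate density ratio $q_\lambda/\E q_\lambda$, and regression $g_\lambda=g_0+a_N\lambda$. Uniformly in $\lambda$, $h$, and $t$,
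\[
q_\lambda-1=O\{1/(\sqrt Na_N)\}=o(b_N),\qquad p_\lambda-1=O(a_N)+o(b_N).
\]
Thus $P_\lambda\in\PN$ for all $\lambda$, $h$, and $t$ once $N$ is large.

Write $\E_\lambda$ for the average over the signs. Suppose the units of a cluster lie in distinct cubes. Then $\E_\lambda q_\lambda=1+t\zeta$ and $\E_\lambda\{q_\lambda\lambda(a,X_j)\}=tf_j(a,X)/a_N$. It follows that
\begin{equation}\label{eq:avg}
\E_\lambda p_\lambda=1+tS,\qquad \E_\lambda\{q_\lambda m(g_\lambda)\}=(1+t\zeta)m^*+t\,m(f).
\end{equation}
Moreover, clusters that share no cube depend on independent signs.

Now let $h\to0$ with $N$ and $t$ fixed. By (M4), the units of any finite number of independent clusters almost surely lie in distinct cubes for all small $h$. This has two consequences. First, by \eqref{eq:avg},
\begin{equation}\label{eq:prod}
\E_\lambda\prod_{i=1}^Np_\lambda(O_i)\to\prod_{i=1}^N\{1+tS(O_i)\}\quad\text{almost surely and boundedly.}
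\end{equation}
Second, consider $\E\{q_\lambda m(g_\lambda)\}$ as a random variable in $\lambda$. Its mean is an integral over one cluster, and its second moment is an integral over two independent clusters. The integrands are dominated by constant multiples of $1+|m^*|$ and of the product of two such terms. By \eqref{eq:avg} and dominated convergence, the mean tends to $\tau_0+t\dot\psi$ and the second moment to its square. The same argument applies to $\E q_\lambda$. Hence, in probability over $\lambda$,
\begin{equation}\label{eq:conc}
\E q_\lambda\to1,\qquad \tau(P_\lambda)=\E\{q_\lambda m(g_\lambda)\}/\E q_\lambda\to\tau_0+t\dot\psi .
\end{equation}

For any estimator $T$, the maximal risk over $\PN$ is at least the average risk
\[
\E_\lambda\,\E\Big(\ell\big[\sqrt N\{T-\tau(P_\lambda)\}\big]\,(\E q_\lambda)^{-N}\prod_{i=1}^Np_\lambda(O_i)\Big).
\]
The loss is bounded and Lipschitz, $p_\lambda$ is bounded, and $\E q_\lambda$ is bounded away from zero. By \eqref{eq:conc}, replacing $\tau(P_\lambda)$ by $\tau_0+t\dot\psi$ and $\E q_\lambda$ by one changes this expression by $o(1)$ as $h\to0$. By \eqref{eq:prod}, it therefore converges to $\E_{Q_t}\ell\{\sqrt N(T-\tau_0-t\dot\psi)\}$. This holds for every $|t|\le H/\sqrt N$. Lemma~\ref{lem:lam}, applied to $\{Q_t\}$ with $\psi(t)=\tau_0+t\dot\psi$, gives \eqref{eq:claim}. \hfill$\square$

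\subsection{Proof of Theorem \ref{thm:conj}}

\subsubsection*{Proof of (1) and (2)}
Write $I=I(\pi^*)$ and $I_+=\sum_jI_j$. Matrix multiplication gives
\[
\Sigma\gamma^\PK=w\sigma^2(c_1I+c_2I_+\one),\qquad c_1=(1-\rho)(1+\beta),\qquad c_2=\rho-\beta\{1+(n-2)\rho\}.
\]
By (M3), $-1/(n-1)<\rho<1$. Thus $|\beta^\circ|<1$, and $c_2=0$ exactly when $\beta=\beta^\circ$. By Lemma~\ref{lem:bounds}, $V_\PK(\beta)=V_\pi$ if and only if, for almost every $X$, there are functions $f_j$ such that
\begin{equation}\label{eq:foc}
c_1I_j+c_2I_+=f_j(A_j)\qquad\text{for all }j\text{ and all }A\in\{0,1\}^n.
\end{equation}
This holds if $\beta=\beta^\circ$ and the treatments are independent given $X$. Conversely, fix $X$ and suppose \eqref{eq:foc} holds. Recall that $I_j>0$ when $A_j=1$ and $I_j<0$ when $A_j=0$.

Suppose $c_1=0$. Then $\beta=-1$ and $c_2=1+(n-1)\rho>0$. So $I_+$ is a function of $A_1$ alone and also of $A_2$ alone, and hence is constant. This is impossible, since $I_+$ has opposite signs at $A=\one$ and $A=0$.

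Suppose $c_1\ne0$ and $c_1+nc_2=0$. Summing \eqref{eq:foc} gives $\sum_jf_j(A_j)=0$ for all $A$, so every $f_j$ is constant. Then $I_1-I_2$ is constant. This is impossible, since it has opposite signs at $(A_1,A_2)=(1,0)$ and $(0,1)$.

In the remaining case we can solve \eqref{eq:foc}:
\[
c_1I_j=f_j(A_j)-\kappa\sum_lf_l(A_l),\qquad \kappa=c_2/(c_1+nc_2).
\]
No $f_j$ is constant, because $I_j$ changes sign with $A_j$. Since $I_j$ is additive in the treatments,
\[
I_j|_{A_j=1}-I_j|_{A_j=0}=\frac1{\pi_j^*(1-\pi_j^*)}
\]
does not depend on $A_{-j}$. Hence $\pi_j^*$ takes at most two values. If $\kappa\ne0$, however, $1/\pi_j^*=I_j|_{A_j=1}$ is an affine function of $A_{-j}$ with $n-1\ge2$ nonzero slopes, and so it takes at least three values. Therefore $\kappa=0$ and $\beta=\beta^\circ$. Then $I_j=f_j(A_j)/c_1$, so $\pi_j^*$ is free of $A_{-j}$ for every $j$. This is conditional independence, and part 1 follows.

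For part 2, $V_\PK(\beta)=V_\eff$ implies $V_\PK(\beta)=V_\pi$, so we may assume the conditions of part 1. Then $\Sigma\gamma^\PK=w\sigma^2c_1I$ with $c_1>0$. This vector lies in $\F_\eff$ if and only if $\pi_j^*$ is the same function of $X_j$ for all $j$, and that function must be $e^*$.

\subsubsection*{Proof of (3) Unbounded Loss}
Let $n=3$, $w=1$, $g^*=0$, and $\Sigma=\Id$, and let $A$ be independent of $X$. Give probability $q$ to each of the six nonconstant treatment vectors and probability $1/2-3q$ to each constant one. The weight $I(1/2)$ lies in $\Gamma_\pi\cap\F_\eff$, so $V_\pi=V_\eff=4/3$ by Lemma~\ref{lem:bounds}.

At $A=(1,1,0)$ we have $I(\pi^*)=(2,2,-z)$, where $z=1/(2q)-2$. By symmetry, the six nonconstant vectors contribute equally to the variance. Hence, for every $\beta(C)$,
\[
V_\PK(\beta)\ge\frac{6q}9\min_{y\in\R}\big[2\{2+y(z-2)\}^2+(z+4y)^2\big]=\frac{2q}3\cdot\frac{(z-4)^2(z+2)^2}{8+(z-2)^2}.
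\]
The right side is asymptotic to $1/(6q)$ as $q\to0$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:large}}

\subsubsection*{Proof of (1) Limiting Variance}
Every $\gamma\in\Gamma_\eff$ satisfies $\E(\gamma_J\mid Z_J)=wI_J(e^*)$. Since $U$ is independent of $(Z,J)$ given $C_0$,
\[
\E(\ip\gamma\epsilon\mid C_0,U)=\E\big[wI_J(e^*)\{\nu(Z_J,U)-g^*(Z_J)\}\mid C_0,U\big]=\Delta-\E(m^*\mid C_0,U).
\]
Thus $\E(m^*+\ip\gamma\epsilon\mid C_0,U)=\Delta$, and $V_\infty\le V_\eff\le V_N\le V(\gamma_0)$. It remains to show that $V(\gamma_0)\to V_\infty$.

We have $\pi_1^*=\E\{e_{U'}(X_1)\mid X_1,Z_2,\ldots,Z_n\}$, so $\pi_1^*$ is the best predictor of $e_{U'}(X_1)$ from these variables. Given $(C_0,U')$, the $Z_j$ are i.i.d.\ with regression function $e_{U'}$. By \citet{Stone1977}, there is a regression estimator that is consistent in $L_2$ for every law of such a sample. Apply it to $Z_2,\ldots,Z_n$ and truncate it to $[0,1]$. Dominated convergence and symmetry among the units give $\|\pi^*-e_{U'}\|\to0$.

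The score $m^*+\ip{\gamma_0}\epsilon$ is therefore within $o(1)$ in $L_2$ of $m^*+\ip{wI(e_{U'})}\epsilon$. Given $(C_0,U,U')$, the latter is an average of $n$ bounded i.i.d.\ terms with mean $\Delta$. Its $L_2$ distance from $\Delta$ is $O(n^{-1/2})$, so $V(\gamma_0)\to V_\infty$.

\subsubsection*{Proof of (2) Optimality}
The laws $P_{N,t}$ remain in the latent variable model, and $\tau(P_{N,t})=\tau^*+tV_\infty$. The data are generated from the pairs $(C_{0i},U_i)$ by a mechanism that does not depend on $t$. Any $T_N$ is thus a function of these $N$ i.i.d.\ pairs and of independent uniform variables, one per cluster. That experiment does not otherwise depend on $N$. It has score $\Delta-\tau^*$ and information $V_\infty$, so Lemma~\ref{lem:lam} gives the result. \hfill$\square$

\end{document}
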